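\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{One-sided recurrence for vertex-reinforced random walks on $\Z$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\alpha\in(1/2,1)$, we construct a weight sequence of order $k^\alpha$ such that, with positive probability, the sites visited infinitely often by the vertex-reinforced random walk on $\Z$ form a half-line. This answers a question of Volkov \cite{V} and shows that the zero-one law of Schapira \cite{Sch} does not extend to any of these exponents.
\end{abstract}

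\noindent{\bf Keywords.} Reinforced random walk; recurrence; zero-one law; martingale

\medskip
\noindent{\bf A.M.S. Classification.} 60K35

\section{Introduction}

Given a weight sequence $w:\N\to(0,\infty)$, the vertex-reinforced random walk is the nearest-neighbour process $(X_t)_{t\in\N}$ on $\Z$ with $X_0=0$ and
$$
\P\{X_{t+1}=X_t\pm1\mid\mathcal F_t\}=\frac{w(Z_t(X_t\pm1))}{w(Z_t(X_t-1))+w(Z_t(X_t+1))}.
$$
Here $(\mathcal F_t)$ is the filtration generated by $X$, and $Z_t(x)$ counts the visits to $x$ during $[0,t]$. We write $\mathcal I$ for the set of sites visited infinitely often. It is always an interval.

The model is due to Pemantle \cite{P}. For linear weights, $\mathcal I$ is finite by a theorem of Pemantle and Volkov \cite{PV}, and Tarr\`es \cite{T} proved that it has five elements. Volkov \cite{V} showed that the range is infinite when $w(k)\asymp k^\alpha$ with $\alpha<1$, where $\asymp$ means that the ratio is bounded above and below. For a class of weights containing these, he asked whether $\mathcal I$ can be infinite without being all of $\Z$ \cite[Problem 1]{V}.

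The answer is known to be negative in two cases. For $\alpha<1/2$, Schapira \cite{Sch} proved that either $\mathcal I=\Z$ a.s.\ or $\mathcal I=\emptyset$ a.s. For non-decreasing weights the walk is recurrent. This was shown by Chen and Kozma \cite{CK} and by Singh \cite{Si} when $\alpha<1/2$, and recently by Qin \cite{Q} for all $\alpha<1$. We show that the answer is positive in general.

\begin{theo}\label{main}
Let $\alpha\in(1/2,1)$ and $\varepsilon>0$. There is a weight sequence with $w(k)\asymp k^\alpha$, and with $w(k')\ge(1-\varepsilon)w(k)$ whenever $k'\geq k$, such that
$$
\P\{\mathcal I=\{a,a+1,a+2,\dots\}\text{ for some }a\in\Z\}>0 .
$$
\end{theo}

The running maximum of $w$ differs from $w$ by a factor of at most $1/(1-\varepsilon)$, and it gives a recurrent walk by \cite{Q}. Thus an arbitrarily small multiplicative perturbation of the weights can destroy recurrence. We do not settle the case $\alpha=1/2$, and we do not know whether the probability above can equal one.

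Set $\rho=\alpha/(1-\alpha)>1$. In our example the local time has a single peak with doubly exponential tails, so that at time $t$ the walk reaches sites at distance about $\log\log t/\log\rho$ from the peak. Small oscillations of $w$ steer the peak to the right at exactly this rate, and the left end of the visited region stays in place.

We describe the peak by a differential equation, as in \cite{P,B}. The tails are controlled by two classical martingales. One is built from the sums of $1/w$, as in \cite{T}. The other weights each jump by the current resistance of the edge and compares successive crossings of that edge, as in \cite{D,CK,Si}.

\section{The weights and two martingales}

Fix $\kappa\in(0,1/100]$ with $(1-\kappa)/(1+\kappa)\ge1-\varepsilon$. Lemma \ref{analytic} below provides integers $H\le m\le L$ and two step functions $g_0,g_1:[0,L)\to[1-\kappa,1+\kappa]$ with $g_\nu(0)=1$. Let $S$ be a large number and $\Lambda=e^{2S}$. For $\nu\in\{0,1\}$, put
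$$
\omega_\nu(u)=\begin{cases}
g_\nu(u-4S)&\text{for }4S\le u<4S+L,\\
\Gamma\,(u-4S-L+H)&\text{for }4S+L\le u<4S\Lambda,
\end{cases}
$$
where $\Gamma$ is determined by $\omega_\nu(4S\Lambda-)=\Lambda^\rho$. Note that $\Gamma\ge\Lambda^{\rho-1}/(4S)$.

Let $U_n=4S\Lambda^n$ and $p_n=\lfloor\log_\rho n\rfloor$. Put $\nu_n=p_{n+1}-p_n$ when $n\geq1$ and this difference is $0$ or $1$, which holds for large $n$. Put $\nu_n=0$ otherwise. Define
$$
\omega=\tfrac12\ \text{ on }[0,U_0),\qquad
\omega(u)=\Lambda^{n\rho}\,\omega_{\nu_n}(\Lambda^{-n}u)\ \text{ on }[U_n,U_{n+1}).
$$
Then $\omega(u)\asymp(1+u)^\rho$, and $\omega(u')\ge\frac{1-\kappa}{1+\kappa}\,\omega(u)$ for $u'\ge u$. For $u\ge1$, the total variation of $\omega$ on $[0,u]$ is $O(u^\rho)$, and that of $1/\omega$ on $[u,\infty)$ is $O(u^{-\rho})$. The weights are defined by
$$
W(0)=0,\qquad w(k)=\omega(W(k)),\qquad W(k+1)=W(k)+1/w(k).
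$$
We have $W(k)\asymp k^{1-\alpha}$ and $w(k)\asymp k^\alpha$, so $w$ has the two properties required in Theorem \ref{main}. We work with
$$
u_t(x)=W(Z_t(x)),\qquad w_t(x)=w(Z_t(x))=\omega(u_t(x)).
$$
A site has been visited if and only if $u_t(x)\ge2$.

We say that a function $\bar\omega$ on $(0,4S\Lambda)$ has \emph{type} $\nu$ if it equals $\omega_\nu$ on $[4S,4S\Lambda)$ and, for each $k\ge1$, it equals $\Lambda^{-k\rho}\omega_0(\Lambda^ku)$ or $\Lambda^{-k\rho}\omega_1(\Lambda^ku)$ on $[4S\Lambda^{-k},4S\Lambda^{1-k})$. Thus $\Lambda^{-n\rho}\omega(\Lambda^nu)$ agrees with a function of type $\nu_n$ on $[4S\Lambda^{-n},4S\Lambda)$. For large $S$, any such function satisfies
\begin{equation}\label{low}
\bar\omega(u)\le\min\Big(1,\frac u{2S}\Big)\ \text{ on }(0,4S],\qquad
\bar\omega(u)\ge1-\frac{4S-u}{2S}\ \text{ on }[2S,4S].
\end{equation}
After rescaling, the profile $u_t$ will follow the equation
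\begin{equation}\label{ode}
\dot u_y=\bar\omega(u_{y-1})+\bar\omega(u_{y+1}),\qquad y\in\Z,
\end{equation}
understood in integral form. We call a sequence $(u_y)$ \emph{ready} if $z_y=u_y-4S$ satisfies
\begin{equation}\label{ready}
\begin{gathered}
|z_{y+1}-z_y+2y+\tfrac32|\le\tfrac1{100}\quad\text{for }-m\le y<m,\\
z_y\ge-H(1+y^2)\ \text{ for all }y,\qquad z_y\le-\min(|y|,\sqrt S)\ \text{ for }|y|\ge m.
\end{gathered}
\end{equation}
So a ready profile is close, near its top, to a parabola with vertex at $-1/4$. Lemma \ref{analytic} states that \eqref{ode} turns a ready profile into another one, magnified by $\Lambda$ and shifted by $\nu$.

Below, $c$ and $C$ denote positive constants depending only on $w$. Let $T\le\tau$ be finite stopping times with $\tau-T$ bounded. For $T\le t\le\tau$, set
\begin{align*}
\sigma_t(x)&=\sum_{T\le i<t}\frac{\one_{\{X_i=x\}}}{w_i(x)\,\big(w_i(x-1)+w_i(x+1)\big)},\\
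M_t(y)&=u_t(y)-u_T(y)-\sum_{x=y\pm1}\ \sum_{T\le i<t}w_i(x)\big(\sigma_{i+1}(x)-\sigma_i(x)\big).
\end{align*}

\begin{prop}\label{mart}
Conditionally on $\mathcal F_T$, the following hold.
\begin{enumerate}
\item[(i)] $M(y)$ is a martingale and $\E\sup_tM_t(y)^2\le C$.
\item[(ii)] If $x,y$ are neighbours and $v=\min(u_T(x),u_T(y))\ge2$, then
$$\E\sup_t|\sigma_t(x)-\sigma_t(y)|^2\le Cv^{1-3\rho}.$$
\item[(iii)] $\E\,\sigma_\tau(x)\le2^{|x-X_T|}\,\E\,\sigma_\tau(X_T)$ for every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
A jump to $y$ at time $i$ increases $u(y)$ by $1/w_i(y)$. From a neighbour $x$, it has probability $w_i(y)/(w_i(x-1)+w_i(x+1))$. Hence $M(y)$ is a martingale, and its expected quadratic variation is at most $\sum_kw(k)^{-2}$. This sum is finite because $\alpha>1/2$, so (i) follows from Doob's inequality.

For neighbours $x,y$, let
$$
D_t(x,y)=\sum_{T\le i<t}\frac{\one_{\{X_i=x,\,X_{i+1}=y\}}}{w_i(x)w_i(y)}.
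$$
The same computation shows that $D(x,y)-\sigma(x)$ is a martingale. In case (ii), its expected quadratic variation is at most
$$
Cv^{-2\rho}\sum_{k\ge Z_T(y)}w(k)^{-2}\le Cv^{1-3\rho},
$$
and likewise with $x$ and $y$ exchanged. Crossings of the edge alternate in direction. Hence $|D_t(x,y)-D_t(y,x)|$ is bounded by the supremum plus the total variation of $i\mapsto1/(w_i(x)w_i(y))$, which is at most $Cv^{-2\rho}$. This proves (ii).

Finally, let $x\ne X_T$ and let $x'$ be the neighbour of $x$ on the side of $X_T$. Each jump from $x$ to $x'$ is paired with the preceding jump from $x'$ to $x$. Its contribution to $D$ is larger by a factor of at most $(\frac{1+\kappa}{1-\kappa})^2\le2$. Therefore
$$\E\,\sigma_\tau(x)=\E D_\tau(x,x')\le2\,\E D_\tau(x',x)=2\,\E\,\sigma_\tau(x'),$$
which gives (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Define $A>0$ by $e^{A(\rho-1)}=2\rho^4$. Fix $S$ large enough for Lemma \ref{analytic} to hold, and such that
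\begin{equation}\label{Slarge}
S\ge5(L+3)e^{A+1}.
\end{equation}
With $C_1\ge1$ as in that lemma, put $R_1=C_1S$ and $R_0=R_1+1+(1+\log2\Lambda)/A$. Two more constants, $R\ge R_0+1$ and then $K\ge\log\Lambda$, will be chosen large. Primed constants may depend on $R$ and $K$.

Let $j_n(x)=|x-\log_\rho n|$ and $\phi(j)=\exp(-A(j-R_0)-\rho^{j-R})$. Our lower and upper bounds on the profile will be
$$
a_n(x)=U_n\exp\big(K-1-K\rho^{j_n(x)}\big),\qquad b_n(x)=U_n\,\phi(j_n(x)).
$$
We call $x$ \emph{near} at stage $n$ if $K\rho^{j_n(x)}\le\frac13\log U_n$. For large $n$, the near sites form an interval contained in $[1,2\log_\rho n]$, on which $a_n\ge U_n^{2/3}$. For $x\le\log_\rho n$ we have
\begin{equation}\label{key}
\rho^{j_n(x)}=n\rho^{-x}.
\end{equation}
Hence there is $x_1$ such that each $x\ge x_1$ is near at all large stages.

Choose $R$ so that $\rho^{-x-R}\ne\log\Lambda$ for every integer $x$. Let $x_*\le0$ be the least integer with $\rho^{-x_*-R}<\log\Lambda$. For all $x$, we have $j_n(x)-j_{n-1}(x)\le\log_\rho\frac n{n-1}$ and $\rho^{j_n(x)}-\rho^{j_{n-1}(x)}\le\rho^{-x}$. Together with \eqref{key}, this shows that for large $n$,
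\begin{equation}\label{caps}
\begin{gathered}
b_n\ge2b_{n-1}\ \text{ on }[0,\infty),\qquad b_n\ge(1+c')b_{n-1}\ \text{ on }[x_*,\infty),\\
b_n<1\ \text{ on }(-\infty,x_*).
\end{gathered}
\end{equation}

Let $T_n$ be the first time at which $\max_xu_t(x)\ge U_n$. Let $\mathcal E_n$ be the event that
\begin{itemize}
\item $T_n<\infty$, $X_{T_n}=p_n$, and $(\Lambda^{-n}u_{T_n}(p_n+y))_{y\in\Z}$ is ready;
\item $u_{T_n}\le b_{n-1}$ everywhere, and $u_{T_n}\ge a_n$ at the sites which are near at stage $n$.
\end{itemize}

\begin{prop}\label{step}
For large $n$, we have $\P\{\mathcal E_{n+1}\mid\mathcal F_{T_n}\}\ge1-n^{-2}$ on $\mathcal E_n$.
\end{prop}

\begin{proof}
We condition on $\mathcal F_{T_n}$, assume $\mathcal E_n$, and write $T,U,p,j$ for $T_n,U_n,p_n,j_n$. Let $\tau$ be the first time after $T$ at which either $\max u_t\ge U_{n+1}$, or $u_t(x)>b_n(x)$ for some $x$. Summing the local times gives $\tau-T\le CU^{1+\rho}$. Since $u_T\ge U/2$ at $p$ and at its neighbours, it follows that $\sigma_\tau(p)\le CU^{1-\rho}$.

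\medskip\noindent\emph{Step 1: a likely event.}
Call $x$ \emph{remote} if $x$ or one of its neighbours is not near. Such a site has $j(x)\ge\log_\rho n-C'$. Before $\tau$, each visited neighbour of $x$ has weight at most $C(U\phi(j(x)-1))^\rho$. Moreover,
\begin{equation}\label{gain}
\phi(j-1)^\rho=e^{A\rho-A(\rho-1)(j-R_0)}\phi(j).
\end{equation}
Proposition \ref{mart}(i) and (iii) therefore give
$$
\E[u_\tau(x)-u_T(x)]\le C2^{j(x)}U\phi(j(x)-1)^\rho\le C\rho^{-4j(x)}b_n(x).
$$
By \eqref{caps}, the inequality $u_\tau(x)>b_n(x)$ requires an increment of at least $c'b_n(x)$. Markov's inequality shows that it occurs at some remote site with probability at most $C'n^{-4}$.

For two adjacent near sites, Proposition \ref{mart}(ii) gives a second moment of at most $CU^{2/3-2\rho}$. So, by Chebyshev's inequality, there is an event $\mathcal G$ of probability at least $1-n^{-2}$ on which $u_\tau\le b_n$ at all remote sites and
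\begin{equation}\label{good}
|M_t(x)|\le n^2\ \ (|x|\le n),\qquad|\sigma_t(x)-\sigma_t(p)|\le nU^{1/2-\rho}\ \ (x\text{ near}),
\end{equation}
for all $t\in[T,\tau]$. We show that $\mathcal G$ implies $\mathcal E_{n+1}$ when $n$ is large.

\medskip\noindent\emph{Step 2: the peak.}
We claim that the following hold on $\mathcal G$ for large $n$.
\begin{enumerate}
\item[(a)] $\sigma_\tau(p)\le(L+2)\Lambda^{n(1-\rho)}$, and $u_\tau(x)-u_T(x)\le5L\Lambda^n$ for $R_1\le|x-p|\le R_0+2$.
\item[(b)] If $u_\tau\le b_n$ everywhere, then $\tau=T_{n+1}$, $X_\tau=p_{n+1}$, the profile $(\Lambda^{-n-1}u_\tau(p_{n+1}+y))_y$ is ready, and $\sigma_\tau(p)\ge\frac12\Lambda^{n(1-\rho)}$.
\end{enumerate}
Suppose that this fails for a sequence of trajectories with $n\to\infty$. View $\Lambda^{-n}u_t(p+y)$ as a function of $s=\Lambda^{n(\rho-1)}\sigma_t(p)$, which ranges over a bounded interval. By \eqref{good} and summation by parts, replacing $\sigma(x)$ with $\sigma(p)$ in the definition of $M(p+y)$ costs $O(nU^{1/2})=o(U)$. Thus, for each fixed $y$, these functions satisfy the integral form of \eqref{ode} up to an error $o(1)$, with a function of type $\nu_n$. They are bounded away from $0$ because $u_T\ge a_n$.

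Along a subsequence, the functions of type $\nu_n$ are eventually the same on each compact subset of $(0,4S\Lambda)$, and the rescaled profiles converge, uniformly in $s$ for each $y$. The coordinates of the limit are strictly increasing, so they spend no time at discontinuities of $\bar\omega$. Hence the limit solves \eqref{ode}. Its initial value is ready and satisfies $u_0(0)=4S$, so Lemma \ref{analytic} applies. It gives (a) for large $n$ in the subsequence.

In case (b), we have $u_\tau\le U$ outside $[p-R_0-2,p+R_0+2]$, so \eqref{ready} holds at these sites. The level $U_{n+1}$ is reached inside this window, and the strict inequalities of Lemma \ref{analytic} give the rest of (b). This contradiction proves the claim.

\medskip\noindent\emph{Step 3: upper bounds.}
Let $x$ be a site that is not remote, and write $j=j(x)$. We check that $u_\tau(x)\le b_n(x)$. If $j\le R_1+1$, this holds because $b_n(x)\ge2U_{n+1}$. Otherwise, by \eqref{caps}, it suffices to show that $u_\tau(x)-u_T(x)\le b_n(x)/2$. Note that $b_n(x)\ge u_T(x)\ge U^{2/3}$, so $n^2=o(b_n(x))$.

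If $R_1+1<j\le R_0+1$, then $b_n(x)\ge e^{-A-1}U$, and we conclude by (a) and \eqref{Slarge}.

If $R_0+1<j\le R$, then by \eqref{low} both neighbours of $x$ have weight at most $2\Lambda^{n\rho}\phi(j-1)$ before $\tau$. By (a) and \eqref{good}, the increment is at most
$$
4(L+3)\Lambda^n\phi(j-1)+n^2\le\frac{(L+3)e^{A+1}}S\,b_n(x)+n^2\le\frac{b_n(x)}2.
$$

If $j>R$, the increment is at most $CU\phi(j-1)^\rho+n^2$. By \eqref{gain}, this is at most $b_n(x)/2$ provided $R$ is large enough.

Hence $u_\tau\le b_n$ everywhere, and the conclusions of (b) hold.

\medskip\noindent\emph{Step 4: lower bounds.}
Let $x$ be near at stage $n+1$, and now write $j=j_{n+1}(x)$. If $j\le2$, readiness gives $u_\tau(x)\ge U_{n+1}/2\ge a_{n+1}(x)$.

Otherwise, let $x'$ be the neighbour of $x$ on the side of $p$. Then $\rho^{j_n(x')}\le(1+1/n)\rho^{j-1}$, so $x'$ is near at stage $n$. By (b) and \eqref{good}, we have $\sigma_\tau(x')\ge cU^{1-\rho}$. Since $K\rho^j/n\le\log\Lambda$, we obtain
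$$
u_\tau(x)\ge c\,a_n(x')^\rho U^{1-\rho}-n^2\ge c\,e^{(\rho-1)(K-1)}a_{n+1}(x)-n^2.
$$
This exceeds $a_{n+1}(x)$ if $K$ is large enough. Thus $\mathcal E_{n+1}$ holds.
\end{proof}

\begin{prop}\label{start}
For large $n$, we have $\P\{\mathcal E_n\}>0$.
\end{prop}

\begin{proof}
Every finite path has positive probability, so it suffices to exhibit one path. Write $p=p_n$. Choose positive integers $e_x$ for the edges $\{x,x+1\}$ of a finite interval that starts at $0$ and contains $p$. There is a path from $0$ to $p$ in this interval with exactly $e_x$ jumps from $x$ to $x+1$. Its local times are $e_{x-1}+e_x$, up to an error of at most $1$.

Let $\bar\omega$ be a function of type $\nu_n$ that agrees with the rescaled $\omega$, and let $J(z)=\int_0^{4S+z}\bar\omega$. A Riemann sum gives $\Lambda^{-n(1+\rho)}k=J(\Lambda^{-n}W(k)-4S)+o(1)$, uniformly for $W(k)\le U_n$. By \eqref{low},
$$
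|z|\Big(1-\frac{|z|}{4S}\Big)\le J(0)-J(z)\le|z|\qquad\text{for }-2S\le z\le0.
$$
For the edges within distance $2\sqrt S+2$ of $p$, take
$$
e_{p+y}=\tfrac12\Lambda^{n(1+\rho)}\Big[J(0)+\tfrac5{16}-\min\big((y+\tfrac34)^2,S\big)+o(1)\Big].
$$
We adjust the $o(1)$ terms so that $Z(p)$ is the least $k$ with $W(k)\ge U_n$. For $|y|\le m$, the resulting profile has
$$z_y=\tfrac1{16}-(y+\tfrac14)^2+O(m^4/S)+o(1).$$
For $m\le|y|\le2\sqrt S$, the value $-z_y$ lies between $\frac12\min(y^2,S)$ and $3\min(y^2,S)$. So \eqref{ready} holds for $|y|\le2\sqrt S$.

Consider any other edge, and let $x$ be its endpoint further from $p$. If $x$ is near, give the edge the count $1+\min\{k:W(k)\ge a_n(x)\}$. If $x$ is not near, give it the count $1$ when $0\le x<p$, and omit it otherwise.

For large $K$, these counts are smaller than the central ones, so the whole profile is ready. The bound $u\ge a_n$ holds at all near sites. The bound $u\le b_{n-1}$ is automatic where $j_{n-1}\le R_1+1$. At the other near sites, $u\le Ca_n\le b_{n-1}$ if $K$ is large. The remaining visited sites lie in $[0,p]$ and have local time at most $3$, while $b_{n-1}\to\infty$ uniformly on $[0,p]$ by \eqref{key}.
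\end{proof}

By the two propositions, $\bigcap_{n\ge n_0}\mathcal E_n$ has positive probability for large $n_0$. On this event, no site to the left of $x_*$ is ever visited, by \eqref{caps}. On the other hand, each $x\ge x_1$ satisfies $u_{T_n}(x)\ge U_n^{2/3}$ for large $n$. Hence $\mathcal I$ is an interval that is bounded below and contains $[x_1,\infty)\cap\Z$. This proves Theorem \ref{main}. \qed

\section{An analytic lemma}

In this section, constants are independent of $H$ and $S$ unless stated otherwise.

\begin{lem}\label{analytic}
There exist $H,m,L,g_0,g_1$ as in Section 2, and $C_1\ge1$, such that the following holds for all large $S$. Let $\bar\omega$ have type $\nu$, and let $u:[0,s_*]\to(0,4S\Lambda]^\Z$ solve \eqref{ode}, with $u(0)$ ready and $u_0(0)=4S$. Then
$$
s_*\le L+1,\qquad u_y(s_*)-u_y(0)\le4L\quad\text{for }|y|\ge C_1S.
$$
If moreover $\max_yu_y(s_*)=4S\Lambda$, then $s_*\ge1$, the maximum is attained only at $y=\nu$, and $(\Lambda^{-1}u_{\nu+y}(s_*))_y$ satisfies \eqref{ready} with strict inequalities.
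\end{lem}

The function $g_\nu$ will add a high bump of prescribed shape to the parabola. The affine part of $\omega_\nu$ will then spread this bump into a Gaussian profile, whose top is a new parabola. We study the second phase first, because it determines which bump is needed.

Let $B_e$ be the indicator function of $\{e-1,e,e+1,e+2\}$. For $q\in[1/2,1]$, let $\beta_q=qB_{-1}+(1-q)B_0$. This function takes the values $q,1,1,1,1-q$ at $-2,\dots,2$, and vanishes elsewhere.

Consider bounded solutions on $[0,t]$ of
\begin{equation}\label{model}
\dot x_y=f(x_{y-1})+f(x_{y+1}),
\end{equation}
where $f(x)=1+x$ for $x\ge0$, and $0\le f(x)\le\eta$ for $x<0$. We assume that $\eta\le1$, that $\eta t\le1/8$, and that, for a fixed constant $C_2$,
\begin{equation}\label{init}
\max_yx_y(0)=0,\qquad x_y(0)\le-\tfrac12\ \text{ for }|y|\ge3,\qquad x_y(0)\ge-C_2(1+y^2).
\end{equation}
Write $v_y(r)=x_y(r)-x_y(0)$.

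\begin{lem}\label{spread}
We have $v_y(t)\le Ce^{Ct}$ for all $y$, and $v_y(t)\le2\eta t$ for $|y|\ge C(1+t)$. Furthermore, there exist $q\in(1/2,1)$ and $M_0>0$ with the following property. Along any sequence of solutions with $t\to\infty$, $\eta t^2\to0$ and $x(0)\to\beta_q-1$ pointwise,
$$
v_y(t)=\frac{Me^{2t}}{\sqrt{4\pi t}}\Big(e^{-(y-\theta)^2/4t}+\epsilon_y\Big),
$$
where $M\to M_0$, $\theta\to-1/4$, $|\epsilon_y|\le Ct^{-1}$ and $|\epsilon_{y+1}-\epsilon_y|\le Ct^{-3/2}$.
\end{lem}

\begin{proof}
Write $(\mathcal Av)_y=v_{y-1}+v_{y+1}$, and call $y$ \emph{active} when $x_y\ge0$. Let $\tilde v_y(r)=(v_y(r)-2\eta r)_+$. An active site with $|y|\ge3$ has $\tilde v_y\ge1/4$. It follows that $f(x_y)\le\eta+4\tilde v_y+4\cdot\one_{\{|y|\le2\}}$ for all $y$, and so
$$
\tilde v(r)\le4\int_0^r\mathcal A(\tilde v+\one_{[-2,2]}).
$$
Iterating gives $\tilde v_y(r)\le Ce^{Cr-|y|}$. Hence only sites with $|y|\le C(1+r)$ are active at time $r$, and the first assertions follow.

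Now write $\dot v=\mathcal Av+\mathcal AG$, with $G_y=f(x_y)-v_y$. We always have $|G_y|\le1+|x_y(0)|$. For $|y|>C(1+r)$, we also have $|G_y(r)|\le\eta(1+2r)$. Let $G^0$ be the restriction of $G$ to $|y|\le C(1+r)$, and let $\mu$ be the signed measure on $[0,t]\times\Z$ with density $e^{-2r}(\mathcal AG^0)_z(r)$. Its total variation has a uniformly bounded exponential moment in $r+|z|$. Put $M=\int d\mu$ and, when $M\ne0$, put $\theta=M^{-1}\int z\,d\mu$. Duhamel's formula gives
\begin{equation}\label{duhamel}
e^{-2t}v_y(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\xi y}\Big(\int e^{-2(t-r)(1-\cos\xi)-i\xi z}\,\mu(dr,dz)\Big)d\xi+O(\eta).
\end{equation}

\emph{The limiting problem.} For any $q\in[1/2,1]$, take $\eta=0$ and $x(0)=\beta_q-1$. The active sites form an interval. Between activations, this interval and its two neighbours follow a linear system, and the other sites do not move. An active site pushes its neighbours at speed at least $1$, and a site with $|y|\ge3$ must rise by $1$ to become active. So there is a unique solution, and it exists for all times.

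Let $M(q)$ be the corresponding total mass of $\mu$ on $[0,\infty)\times\Z$. Here $G=G^0$, so
$$\sum_yv_y(t)=M(q)e^{2t}+O((1+t)^3).$$
Sites $0$ and $1$ are active from the start, so $2+x_0(t)+x_1(t)\ge2e^t$. Hence $M(q)>0$, and the corresponding $\theta(q)$ is well defined.

\emph{Convergence.} Take any sequence of solutions with $\eta\to0$, $t\to\infty$ and $x(0)\to\beta_q-1$. Extract a subsequence along which the coordinates and the activation times converge. The sites where $\beta_q=1$ form an interval, and by \eqref{init} one of them is active at time $0$. Thus all their activation times tend to $0$.

Any other site moves in the limit only after one of its neighbours has become active, and from then on it moves at speed at least $1$. So its limiting activation time is the time at which its limit reaches $0$. The limit is therefore the solution described above. By dominated convergence, $M\to M(q)$ and $\theta\to\theta(q)$.

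The same argument shows that $q\mapsto\theta(q)$ is continuous. By symmetry, $\theta(1/2)=0$ and $\theta(1)=-1/2$. We choose $q$ with $\theta(q)=-1/4$ and put $M_0=M(q)$.

\emph{The expansion.} In \eqref{duhamel}, the region $r>t/2$ contributes $O(e^{-ct})$. By Taylor's formula and the moment bound on $\mu$, the inner integral is therefore
$$
Me^{-t\xi^2-i\theta\xi}+O\big(\xi^2e^{-ct\xi^2}+e^{-ct}\big).
$$
Integrating in $\xi$ gives the bound on $\epsilon_y$. Taking a difference in $y$ multiplies the integrand by $e^{i\xi}-1=O(|\xi|)$, which gives the bound on $\epsilon_{y+1}-\epsilon_y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{analytic}]
Let $q$ be given by Lemma \ref{spread}, and let $H$ be a large integer.

\medskip\noindent\emph{Step 1: a list of operations.}
Start from the slopes $d_y=-(2y+\frac32)$ of the parabola in \eqref{ready}. Their absolute values, in increasing order, are
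$$
|d_{-1}|,|d_0|,|d_{-2}|,|d_1|,|d_{-3}|,|d_2|,|d_{-4}|,|d_3|,|d_{-5}|,\dots=\tfrac12,\tfrac32,\tfrac52,\dots
$$
Adding $hB_e$ to a profile raises $d_{e-2}$ by $h$, lowers $d_{e+2}$ by $h$, and leaves the other slopes unchanged. We add the following functions, continuously and in the order shown:
\begin{align*}
\nu=0:&\qquad qHB_{-1},\quad(1-q)HB_0;\\
\nu=1:&\qquad-\tfrac72B_{-3},\quad(1-q)HB_1,\quad qHB_0.
\end{align*}
In both cases the total is $H\beta_q(\cdot-\nu)+O(1)$.

For $\nu=1$, the first operation moves $d_{-1}$ from $\frac12$ to $4$ and $d_{-5}$ from $\frac{17}2$ to $5$, while $d_{-3}=\frac92$. In every other operation, the two slopes that change start above $|d_e|$ in absolute value and move away from it. Hence:

\begin{quote}
$(*)$ While a multiple of $B_e$ is being added, $|d_e|$ is a constant in $[\frac12,\frac92]$. Every other $|d_y|$ is at least $\frac12$ and differs from $|d_e|$ by at least $\frac12$.
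\end{quote}

Split each list into $N$ consecutive increments $h_iB_{e_i}$ with $|h_i|\le\kappa^2/500$, where $H\le N\le CH$. Let $D_i$ be the value of $|d_{e_i}|$ during the $i$th increment.

\medskip\noindent\emph{Step 2: the functions $g_\nu$.}
Put $m=2N+20$, $\Delta=(m+1)^2+2N+10$ and $L=(N+1)\Delta$. For $1\le i\le N$, set
\begin{align*}
g_\nu&=1+\kappa&&\text{on the \emph{wide band} }\ i\Delta+[0,0.1),\\
g_\nu&=1+\kappa_i&&\text{on the \emph{narrow band} }\ i\Delta+D_i+[0.05,0.06).
\end{align*}
Set $g_\nu=1$ elsewhere. Here $\kappa_i\in[-\kappa,\kappa]$ is determined by
$$
h_i=-\kappa\kappa_i\,\delta/2,\qquad\text{where }\delta=0.01/(2+\kappa).
$$

Let $u$ be a solution as in the lemma, with $S$ large in terms of $H$, and write $z_y=u_y-4S$. Let $s_1$ be the first time at which $\max z=L$, or $s_1=s_*$ if there is no such time. For $s\le s_1$,
$$
z_y(s)=z_y(0)+2s+\chi_{y-1}(s)+\chi_{y+1}(s),\qquad\chi_y(s)=\int_0^s(\bar\omega(u_y)-1).
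$$
All speeds are at most $3$. By \eqref{low} and \eqref{ready}, the sites with $|y|\le3L+2$ have $\bar\omega(u_y)\ge0.98$. Hence $s_1\le L$, and the sites with $|y|>3L+1$ keep $z_y<0$.

For $|y|\le3L+2$, the time spent below level $0$ contributes at most $10^{-3}$ to $\int|\bar\omega(u_y)-1|$, again because $S$ is large. Each pair of bands contributes at most $\kappa/10$. In particular,
\begin{equation}\label{rough}
|z_y(s)-z_y(0)-2s|\le N\qquad\text{for }|y|\le3L+1,\ s\le s_1.
\end{equation}
So the values $z_y$ with $|y|\le m$ always lie in an interval of length $\Delta-10$. These sites all cross level $0$, then all cross the first pair of bands, then the second pair, and so on. By \eqref{rough}, any two neighbours among them with $|y|\ge m/2$ stay at least $10$ apart, so they are never in bands at the same time.

We show by induction on $i$ that the $i$th crossing adds $h_iB_{e_i}$ plus a constant to $(z_y)_{|y|\le m-2}$. During this crossing, the slopes with $|y|\le m/2$ differ by at most $0.02$ from their values in Step 1 before the $i$th increment. By $(*)$, the only neighbours that can be in bands simultaneously are $e_i$ and $e_i+1$. Moreover, the lower of these two stays in the wide band for the whole time that the higher is in the narrow band, and there is no other overlap.

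A site $y$ with $|y|\le m-1$ that has no overlap crosses both bands at speed $2$. So $\chi_y$ increases by $(0.1\kappa+0.01\kappa_i)/2$. For the two sites $e_i$ and $e_i+1$:
\begin{itemize}
\item The higher one crosses the narrow band at speed $2+\kappa$, in time $\delta$. Its $\chi$ gains the extra amount $\kappa_i(\delta-0.005)=h_i$.
\item During this time the lower one moves at speed $2+\kappa_i$. Its stay in the wide band therefore changes by $-\kappa_i\delta/2$, and its $\chi$ also gains the extra amount $h_i$.
\end{itemize}
The extra displacement of the profile is thus $h_i\mathcal A\one_{\{e_i,e_i+1\}}=h_iB_{e_i}$. This completes the induction.

Assume from now on that level $L$ is reached, since otherwise the lemma is already proved. Then $s_1\ge L/3\ge1$, and for $|y|\le m-2$,
$$
z_y(s_1)-2s_1=z_y(0)+H\beta_q(y-\nu)+\ell+O(1),
$$
where $\ell\ge0$ does not depend on $y$. For $m-1\le|y|\le3L+1$, \eqref{ready} and \eqref{rough} give $z_y(s_1)-2s_1\le0$. It follows that $L=2s_1+H+\ell+O(1)$.

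Set $x_y(0)=(z_{\nu+y}(s_1)-L)/H$. The last two paragraphs, together with \eqref{ready} and \eqref{rough}, show that $x(0)$ satisfies \eqref{init} with $C_2$ independent of $H$ and $S$. They also show that $x(0)\to\beta_q-1$ pointwise as $H\to\infty$.

\medskip\noindent\emph{Step 3: the affine phase.}
Let $x_y(r)=(z_{\nu+y}(s_1+r/\Gamma)-L)/H$, up to the time $t=\min(\Gamma(s_*-s_1),2S)$. This solves \eqref{model} with $\eta=2/(\Gamma H)\le8S\Lambda^{1-\rho}$, which is exponentially small in $S$.

It suffices to check the conclusions along any sequence of solutions with $H\to\infty$ and $S$ sufficiently large in terms of $H$. If $t=2S$, Lemma \ref{spread} gives $v_0(t)\ge ce^{4S}/\sqrt S$, contradicting $u\le4S\Lambda$. Hence $t<2S$, and $s_*\le L+2S/\Gamma\le L+1$. By the same lemma, for a suitable $C_1$, the sites with $|y|\ge C_1S$ rise by at most $2\eta tH\le1$ after time $s_1$. Before $s_1$ they rise by at most $3L$. This proves the first part of the lemma.

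Suppose finally that $\max u(s_*)=4S\Lambda$. We have $u_{\nu+y}(s_*)=Hv_y(t)+O(S)$. The bound $v\le Ce^{Ct}$ shows that $t\to\infty$, and the expansion in Lemma \ref{spread} then gives $t=S+O(\log S)$. Put $z'_y=\Lambda^{-1}u_{\nu+y}(s_*)-4S$. Dividing the expansion by its maximum in $y$, we obtain
\begin{align*}
z'_y&=4S\big(e^{-(y-\theta)^2/4t}-1\big)+O(1)&&\text{for all }y,\\
z'_{y+1}-z'_y&=-(2y+1-2\theta)+O(m^4S^{-1/2})&&\text{for }|y|\le m.
\end{align*}
Since $\theta\to-1/4$, the second line gives the first condition in \eqref{ready}, strictly. The first line gives
$$
-C(1+y^2)\le z'_y\le C-c\min(y^2,S).
$$
Because $H$ and $m$ tend to infinity, this gives the other two conditions, strictly. These conditions also force the maximum of $z'$ to be attained only at $y=0$.
\end{proof}

\end{document}
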